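# Wave collapse in a preloaded mechanical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Mechanical rogue waves were recently generated by releasing a Gaussian strain packet in a Fermi–Pasta–Ulam–Tsingou (FPUT) chain. The accepted description is the cubic nonlinear Schrödinger equation (NLSE), whose conservation laws cap the peak height. Here we prove that a static preload removes this cap. Every focusing cubic spring has two preloads at which the cubic term of the envelope equation cancels. At these preloads, we show that the chain follows a focusing quintic NLSE up to any time before its blow-up. Seeds released from rest then collapse: the strain amplification and the normalized inverse participation ratio exceed any prescribed value once the seed is wide enough. We find the sharp energy threshold for collapse. For Gaussian seeds of reduced amplitude $P_0$ and width $\sigma$, with an explicit mean-strain correction, the limiting amplification is below $1.5$ if $P_0^2\sigma\le1/3$ and unbounded if $P_0^2\sigma\ge0.358$. The results hold for a chain with fixed ends and tolerate small detuning and weak damping.

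## Introduction

A rogue wave draws energy from a broad, low background into a brief and narrow peak. Such events were predicted numerically in FPUT chains [1] and then observed by Miyazawa, Chong, Kevrekidis and Yang [2]. The experiment showed that focusing needs both a large amplitude and a wide seed. It left open where the threshold lies and how high the wave can grow.

The existing theory uses integrable reductions, chiefly the cubic NLSE [1,2] and more recently the modified Korteweg–de Vries equation [3]. In the cubic NLSE, a generic gradient catastrophe produces peaks three times the local background [4]. Higher peaks arise from high-order rational solutions [5] and from semicircular soliton ensembles [6]. Each of these solutions is bounded, and the height diverges only along a specially built family of increasing order.

The quintic NLSE behaves differently. All localized data of negative energy blow up [7,8], and its collapses have been studied as extreme events [9]. This equation arises formally when a cubic coefficient vanishes, as for water waves at the critical depth [10]. In FPUT chains, the sign of that coefficient decides the band-edge instability [11], and degenerate cases have been linked to bifurcation energies and breather thresholds [12,13].

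Passing from such a formal reduction to the lattice is the main difficulty. The cubic NLSE is justified for amplitudes of order $1/\sigma$ [14]. Collapse needs the much larger amplitude $\sigma^{-1/2}$ over the same time $\sigma^2$, and the cancellation involves sound waves that resonate with the packet.

Here we prove the quintic approximation and deduce collapse for the model of Ref. [2]. The potential is convex and all solutions are global, so the mechanism differs from blow-up in lattices whose potential is unbounded below [15].

## System design and theoretical framework

Consider $2K+1$ springs between two fixed walls, with the force law $f(y)=\alpha_2y+\alpha_3y^2+\alpha_4y^3$ of Ref. [2] and $\alpha_2>0$. The unloaded chain is focusing when $3\alpha_2\alpha_4>4\alpha_3^2$ [1].

A static deformation $y_*$ replaces $\alpha_2,\alpha_3$ by

$$k_3=\alpha_3+3\alpha_4y_*,\qquad k_2=\alpha_2+\frac{k_3^2-\alpha_3^2}{3\alpha_4}.$$

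The cubic NLSE coefficient vanishes when $3k_2\alpha_4=4k_3^2$, that is, at

$$y_*=\frac{-\alpha_3\pm\sqrt{\alpha_2\alpha_4-\alpha_3^2/3}}{3\alpha_4}.\tag{1}$$

Both values are real, with $k_2>0$, for every focusing spring. Set $r=(k_3/k_2)(y-y_*)$ and measure time in units of $\sqrt{m/k_2}$, where $m$ is the particle mass. The chain becomes

$$\ddot r_n=\Delta\big[F(r)+\gamma\dot r\big]_n,\qquad F(r)=r+r^2+\beta r^3,\qquad |n|\le K,\tag{2}$$

with $\beta=4/3$. Here $\Delta$ is the second difference, $r_{\pm(K+1)}=r_{\pm K}$, and $\gamma$ is the intersite damping.

Fix $L>0$ and put $\epsilon=1/\sigma=L/(K+\frac12)$, $X=\epsilon n$ and $T=\epsilon^2t$. We allow detuning and damping of size

$$\beta=\tfrac43+b\epsilon,\qquad\gamma=\Gamma\epsilon^3,$$

with $b\in\mathbb R$ and $\Gamma\ge0$ fixed.

Let $a(X)\not\equiv0$ be smooth, real, and odd about both points $X=\pm L$. The seed is

$$r_n(0)=(-1)^ng_n-\tfrac12g_n^2+\tfrac{19}{24}g_n^4,\qquad\dot r_n(0)=0,\qquad g_n=\epsilon^{1/2}a(\epsilon n).\tag{3}$$

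The first term is a band-edge packet as in Ref. [2]. The other two form a small set-down that cancels the time-averaged force, so that the release launches almost no sound. The total deformation of the seed fixes the wall separation.

The envelope equation is

$$iA_T+\tfrac14A_{XX}+\tfrac{3b}4|A|^2A+\tfrac{61}{24}|A|^4A=0,\qquad A(\pm L,T)=0,\qquad A(X,0)=a(X).\tag{4}$$

**Theorem 1.** *Let the solution of Eq. (4) be smooth on $[0,T_0]$. There are a smooth real function $\vartheta(T)$ and a constant $C$ such that, for all small $\epsilon$, all $n$ and $0\le t\le T_0/\epsilon^2$,*

$$\Big|r_n(t)-\epsilon^{1/2}\,\mathrm{Re}\big[Ae^{i(\pi n+2t+\vartheta)}\big]+\tfrac\epsilon2|A|^2\Big|\le C\epsilon^{3/2}.$$

The proofs are in the Methods.

## Collapse and spatiotemporal localization

We measure focusing by the amplification and, following Ref. [2], by the inverse participation ratio:

$$G(t)=\frac{\max_n|r_n(t)|}{\max_n|r_n(0)|},\qquad \mathrm{IPR}(t)=\frac{\sum_n r_n^4}{(\sum_n r_n^2)^2}.$$

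With integrals over $(-L,L)$, define

$$M=\int a^2,\qquad V=\int X^2a^2,\qquad E=\int\Big(\tfrac14a'^2-\tfrac{61}{72}a^6\Big),\qquad M_c=\frac{3\pi}{\sqrt{122}}.$$

The elastic energy of the seed, measured about the preloaded state, tends to $M/2$ as $\sigma\to\infty$.

**Theorem 2.** *Let $b=0$.*

*(i) Suppose $E<0$, and fix any $G_0$. For all large $\sigma$, both $G(t)$ and $\mathrm{IPR}(t)/\mathrm{IPR}(0)$ exceed $G_0$ at some times $t<\sigma^2\sqrt{V/|E|}$. The same holds for every sufficiently small $b$, depending on $G_0$ and $a$.*

*(ii) Suppose $M<M_c$. For every $T_0$,*

$$\limsup_{\sigma\to\infty}\ \max_{t\le T_0\sigma^2}G(t)^4\le\frac{4ME}{\|a\|_\infty^4\,(1-M^2/M_c^2)}.\tag{5}$$

*(iii) For every $M>M_c$ there is an envelope $a$ of mass $M$ with $E<0$.*

Thus $M_c/2$ is the sharp energy threshold for collapse. The condition $E<0$ is open, so the envelope needs no special shape. One fixed envelope yields every amplification, and its energy stays bounded as the seed widens.

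## Initial condition parameter space

For the Gaussian seed $P_0\exp[-(n/2\sigma)^2]$, put $p=P_0^2\sigma$ and

$$a(X)=\sqrt p\,\sum_{l\in\mathbb Z}(-1)^le^{-(X-2lL)^2/4}.$$

The images with $l\neq0$ enforce the wall condition and are exponentially small in $L^2$. As $L\to\infty$,

$$M,\,V\to p\sqrt{2\pi},\qquad E\to\frac{p\sqrt{2\pi}}{16}\Big(1-\frac{p^2}{p_+^2}\Big),\qquad\frac{M}{M_c}\to\frac p{p_-},$$

where

$$p_-=\sqrt{\frac{9\pi}{244}}\approx0.3404,\qquad p_+=\sqrt{\frac{9\sqrt3}{122}}\approx0.3575.$$

For $p>p_+$ and large $L$, Theorem 2(i) gives unbounded amplification. The bound on the focusing time tends to $4\sigma^2/\sqrt{p^2/p_+^2-1}$.

For $p<p_-$ and large $L$, Theorem 2(ii) applies, and the right side of Eq. (5) tends to

$$\frac\pi2\,\frac{1-p^2/p_+^2}{1-p^2/p_-^2}.$$

This expression increases with $p$ and is less than $4.98<1.5^4$ at $p=1/3$. A 4% increase in $P_0$ therefore takes the limiting amplification from below $1.5$ to infinity. In the preloaded chain, amplitude and width enter only through the stored energy $P_0^2\sigma$.

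## Conclusions & Outlook

A preload turns the bounded focusing of an FPUT chain into wave collapse, with a sharp energy threshold and an explicit bound on the focusing time. It requires no change of springs, provided that the cubic force law remains accurate at the preload (1).

The results are asymptotic. We give no rate for the growth of $G$ with $\sigma$, and we make no quantitative claim for the 41-spring chain of Ref. [2], where $\sigma\le4$. The proof uses the set-down in Eq. (3) and damping of order at most $\sigma^{-3}$. It follows the wave only while the strain is small on the scale of the spring. The arrest of collapse by the lattice, damping of order $\sigma^{-2}$, and Gaussian seeds with $p_-\le p\le p_+$ remain open.

## Methods

Constants may depend on $a,L,b,\Gamma,T_0$, but never on $\epsilon$.

### Envelope collapse

We first deduce Theorem 2 from Theorem 1. Odd reflection turns Eq. (4) into an equation on a circle. By the standard local theory, its solution stays smooth until $\|A_X\|_2\to\infty$. For $b=0$ it conserves $M$ and $E$.

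*(i)* We use the virial argument of Glassey and Kavian [7,8]. Two integrations by parts give

$$\frac{d^2}{dT^2}\int X^2|A|^2=2E-\frac L4\big(|A_X(L)|^2+|A_X(-L)|^2\big)\le2E.$$

The first derivative vanishes at $T=0$ because $a$ is real. Hence $\|A_X\|_2\to\infty$ at some $T_*\le\sqrt{V/|E|}$.

Since $E<0$, we have $\|A_X\|_2^2\lesssim\int|A|^6\le\|A\|_\infty^2\int|A|^4$. Combined with $\|A\|_\infty^3\le3\|A\|_4^2\|A_X\|_2$, this gives $\int|A|^4\gtrsim\|A_X\|_2$. So $\int|A|^4$ and $\|A\|_\infty$ both diverge.

Fix $T<T_*$ at which both are as large as needed. They remain so for small $b$, by continuous dependence. Apply Theorem 1 over one carrier period near $t=T/\epsilon^2$. Up to factors $1+o(1)$:

- the largest strain is $\epsilon^{1/2}\|A\|_\infty$;
- the average of $\sum r_n^4$ is $\frac38\epsilon\int|A|^4$;
- $\sum r_n^2$ is at most $M$.

Initially $\max|r_n|\sim\epsilon^{1/2}\|a\|_\infty$ and $\mathrm{IPR}\sim\epsilon M^{-2}\int a^4$. This proves (i).

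*(ii)* The sharp Gagliardo–Nirenberg inequality [16] states that $\int|A|^6\le(4/\pi^2)\|A\|_2^4\|A_X\|_2^2$ on $H^1(\mathbb R)$, with equality for $\mathrm{sech}^{1/2}X$. It gives $4E\ge(1-M^2/M_c^2)\|A_X\|_2^2$. The solution is therefore global, and $\|A\|_\infty^4\le M\|A_X\|_2^2$ yields Eq. (5).

*(iii)* A multiple of $\mathrm{sech}^{1/2}X$ with mass $M>M_c$ has $E<0$. Cut it off smoothly far out and restore its mass. Then compress it into $(-L,L)$ by $a\mapsto\ell^{1/2}a(\ell X)$, which preserves $M$ and the sign of $E$. ∎

### Approximate solution

Reflect the chain at both walls to obtain a ring of $N=4L/\epsilon$ sites. The seed is symmetric under these reflections, so the ring solution restricts to the solution of Eq. (2).

We seek

$$r^{\rm app}=\sum_jU_j(X,T)e^{ij\theta},\qquad\theta=\pi n+2t+2\int_0^T\mu,\qquad U_{-j}=\bar U_j,\qquad U_1=\tfrac12\epsilon^{1/2}\mathcal A.$$

Here $\mathcal A=\sum\epsilon^lA_l(X,T)$ and $\mu=\sum\epsilon^l\mu_l(T)$ are formal series. Each $U_j$ is $\epsilon^{|j|/2}$ times a series in $\epsilon$, and $U_0=O(\epsilon)$. Let $F_j$ be the harmonics of $F(r^{\rm app})$. Equation (2) becomes

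$$D_j^2U_j=-\omega_j^2(F_j+\gamma D_jU_j),\tag{6}$$

where $D_j=2ij(1+\epsilon^2\mu)+\epsilon^2\partial_T$ and $\omega_j^2=2-2(-1)^j\cos(i\epsilon\partial_X)$.

For $|j|\ge2$, the leading coefficient of $U_j$ is $-4j^2$ or $4-4j^2$, so Eq. (6) determines $U_j$ recursively. For $j=0$, we invert $\omega_0^2=-\epsilon^2\partial_X^2+\dots$ on mean-free functions and prescribe $\operatorname{avg}F_0=\epsilon^2\mu$, where avg is the mean in $X$. This gives $F_0=\epsilon^2\mu+O(\epsilon^3)$ and determines $U_0$. With $I=\epsilon|\mathcal A|^2$,

$$U_2=-\tfrac{\epsilon^2}{16}\partial_X^2U_1^2+O(\epsilon^4),\qquad U_3=\tfrac16U_1^3+O(\epsilon^{5/2}),$$

$$F_0=U_0+U_0^2+\tfrac12I+2U_0I+O(\epsilon^3),\qquad U_0=-\tfrac12I+\tfrac34I^2+\epsilon^2\mu+O(\epsilon^3).$$

Up to $O(\epsilon^{7/2})$, the first harmonic of the force is

$$F_1=U_1\Big[1+2U_0+4U_0^2+\tfrac{3\beta}4I+\tfrac1{24}I^2\Big]=U_1\Big[1+2\epsilon^2\mu+\tfrac{3b}4\epsilon I+\tfrac{61}{24}I^2\Big].$$

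The terms of order $I$ have cancelled. Two conditions remain, namely Eq. (6) for $j=1$ and the conservation of $\operatorname{avg}U_0$:

$$i\mathcal A_T+\tfrac14\mathcal A_{XX}+\tfrac{3b}4|\mathcal A|^2\mathcal A+\tfrac{61}{24}|\mathcal A|^4\mathcal A=\epsilon\,\mathcal F[\mathcal A,\mu],\tag{7}$$

$$\operatorname{avg}\Big[-\tfrac12|\mathcal A|^2+\epsilon\big(\mu+\tfrac34|\mathcal A|^4\big)\Big]+\epsilon^2\mathcal G[\mathcal A,\mu]=\text{const}.\tag{8}$$

Here $\mathcal F$ and $\mathcal G$ are formal series. Each factor $\mu$ and each $\partial_T$ carries $\epsilon^2$, so the leading term of $\mathcal F$ is affine in $\mu$ and contains no derivative of $\mu$.

At $t=0$ we require that the odd harmonics sum to $(-1)^ng_n$ with zero velocity, and that $\operatorname{avg}U_0$ equal the mean of the seed. Then $A_0=A$.

Suppose $A_0,\dots,A_l$ and $\mu_0,\dots,\mu_{l-1}$ are known. The initial conditions fix first $A_{l+1}(X,0)$ and then $\mu_l(0)$. By Eq. (7), $A_{l+1}$ solves the linearization of Eq. (4) with a source $S$ that is affine in $\mu_l$ and otherwise known. The linearized mass law reads

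$$\frac d{dT}\operatorname{avg}\mathrm{Re}(\bar AA_{l+1})=\operatorname{avg}\mathrm{Im}(\bar AS).$$

By Eq. (8), $\mu_l-\operatorname{avg}\mathrm{Re}(\bar AA_{l+1})$ is a known function. So $\mu_l$ solves a linear first-order ordinary differential equation, and $A_{l+1}$ then follows. All terms are smooth on $[0,T_0]$.

Truncate the series so that the residual in Eq. (2) is $O(\epsilon^{20})$. The means of $r^{\rm app}$ and $r$ then agree to $O(\epsilon^{16})$. Both discrepancies contribute $O(\epsilon^{10})$ in every norm below.

Only the even harmonics fail to match the seed. We have $A_1(X,0)=-a^3/24$, so

$$U_0(X,0)=-\tfrac12g^2+\tfrac{19}{24}g^4+\epsilon^2\mu_0(0)+O(\epsilon^3).$$

Matching the means gives $\mu_0(0)=0$. At $T=0$, $\partial_T|A|^2$ vanishes and the leading term of $U_2$ is real. Hence, up to the truncation error,

$$(r-r^{\rm app})(0)=\epsilon^3c_1(\epsilon n),\qquad(\dot r-\dot r^{\rm app})(0)=\epsilon^4c_2(\epsilon n),\tag{9}$$

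where $c_1,c_2$ are mean-free and smooth, uniformly in $\epsilon$.

### Linearized dynamics

We use the $\ell^2$ inner product on the ring. Let $\Omega=\sqrt{-\Delta}$, with symbol $\omega(k)=2|\sin(k/2)|$, and put $q=\Omega^{-2}\dot r$. Then $\dot r=\Omega^2q$ and $\dot q=-F(r)-\gamma\Omega^2q$, modulo constants.

Let $(R,Q)$ be the mean-free part of $(r-r^{\rm app},q-q^{\rm app})$. The undamped linearization has Hamiltonian

$$H=H_0+\tfrac12\langle R,BR\rangle,\qquad H_0=\tfrac12\|\Omega Q\|^2+\tfrac12\|R\|^2,\qquad B=F'(r^{\rm app})-1.$$

Put $\psi=(\Omega^{-1/2}R+i\Omega^{1/2}Q)/\sqrt2$. Let $x$ collect the Fourier coefficients of $\psi$ (index $s=1$) and $\bar\psi$ (index $s=-1$). Under $H_0$, the component $(k,s)$ rotates as $e^{-is\omega t}$. Every quadratic Hamiltonian generates a matrix whose $s=s'$ blocks are skew-Hermitian. Define

$$\kappa=\operatorname{dist}(k,\pi\mathbb Z),\qquad\lambda=\epsilon+\kappa,\qquad\delta=(\epsilon\lambda)^{1/2},\qquad\|x\|_1=\|\lambda x/\epsilon\|.$$

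On the *edge half* $|k-\pi|<\pi/2$ we have $2-\omega=O(\lambda^2)$. On the remaining *acoustic half*, with $k\ne0$, we have $\omega\asymp\lambda$. A subscript $e$ denotes projection onto the edge half.

Let $Z=\rho+i\nu$ be $\epsilon^{1/2}\bar Ae^{-i\theta}$, truncated to $|k-\pi|\le1/10$. The truncation error is smaller than every power of $\epsilon$. Put

$$J=\rho R+2\nu Q.$$

**Lemma.** *The propagator of $H-(\sum_nJ_n)^2/2N$ is bounded in $\|\cdot\|_1$, uniformly in $\epsilon$ and in $0\le t'\le t\le T_0/\epsilon^2$.*

*Operator classes.* Consider matrices $\sum_je^{2ijt}\mathsf T_j(T)$ with entries $\mathsf T_j(k,s;k',s')$. Write $k-k'\equiv j\pi+\epsilon\eta$ modulo $2\pi$, with $|\epsilon\eta|\le\pi$. Let $\varphi$ be a product of powers of $\epsilon$ and $\lambda$. We say that the matrix, or its Hamiltonian, is $\mathcal O(\varphi)$ if

$$\sum_{j,\eta}(1+|j|+|\eta|)^{m}\sup\frac{|\partial_T^{\,l}\mathsf T_j|}{\varphi(k)}\le C_{m,l}\qquad\text{for all }m,l.$$

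The supremum is over $T$ and the entries with the given $j,\eta$. Multiplication by a smooth $c(X,T)e^{ij\theta}$ is $\mathcal O(1)$.

Since $\lambda(k')\le(1+|\eta|)\lambda(k)$, products satisfy $\mathcal O(\varphi)\mathcal O(\varphi')=\mathcal O(\varphi\varphi')$. If $Y=\mathcal O(\varphi)$ with $\varphi\lesssim1$, the power series gives $e^Y=1+\mathcal O(\varphi)$. By Schur's test, $\mathcal O(1)$ matrices are bounded in $\|\cdot\|_1$.

*Divisors.* Each entry has the divisor $d=2j+s\omega(k)-s'\omega(k')$. Call the entry *separated* if $\min(\kappa,\kappa')\ge C_0\epsilon(1+|\eta|)$, with $C_0$ a large constant. On all other entries $\lambda\lesssim\epsilon(1+|\eta|)$, so there $\lambda$ may be replaced by $\epsilon$ in the class. Separated entries obey

$$|d|\gtrsim\lambda\quad(j\text{ odd}),\qquad|d|\gtrsim\lambda^2\quad(s\ne s').\tag{10}$$

Indeed, for odd $j$, $|\omega(k)\pm\omega(k')|$ is within $\epsilon|\eta|$ of one of the numbers $2\sqrt{1\pm\sin\kappa}$. Their distance from $2|j|$ is $\gtrsim\kappa$. For even $j$ and $s\ne s'$, we have $|d|\ge\omega(k)$ if $j=0$, and $|d|\ge2-\omega(k)$ otherwise.

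*Normal form step.* Write a generator as $\mathsf A_0+\mathsf V$, where $\mathsf A_0$ comes from $H_0$. Let $\mathsf W$ be Hamiltonian, and let $Y$ have entries $\mathsf W/(id)$. Then $Y$ is also Hamiltonian, and the substitution $x=e^Yx'$ gives the generator

$$\mathsf A_0+e^{-Y}\mathsf Ve^Y-\int_0^1e^{-\tau Y}(\mathsf W+\epsilon^2\partial_TY)e^{\tau Y}d\tau.$$

If $\mathsf V,\mathsf W=\mathcal O(\varphi)$ and $Y=\mathcal O(\varphi')$ with $\varphi'\lesssim1$, this equals

$$\mathsf A_0+\mathsf V-\mathsf W+\mathcal O(\varphi\varphi')+\mathcal O(\epsilon^2).\tag{11}$$

*An exactly solvable part.* The resonance between sound and the band edge is too strong for Eq. (11). We remove it by a finite symplectic shear, in the spirit of the polaron transformation [17].

Let $\Pi$ project onto $0<|k|\le\pi/4$, and set

$$h=\Pi Q,\qquad v=\rho h,\qquad w=-2\nu h,\qquad\Lambda=4-\Omega^2.$$

The Hamiltonian $\chi=-\langle h,J\rangle$ generates $\Xi(R,Q)=(w-\Pi J,\,v)$. Since $\Pi\rho\Pi=\Pi\nu\Pi=0$, the flow of $\Xi$ leaves $h$ and $\Pi J$ unchanged. Thus $\Xi^2=0$. Also $\Xi=\mathcal O(\epsilon^{1/2}\lambda^{-1/2})$, which is $\mathcal O(1)$.

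At fixed $T$ we have $\partial_t\rho=2\nu$ and $\partial_t\nu=-2\rho$, so $\partial_t\chi=\langle w,R\rangle+4\langle v,Q\rangle$. Up to $\mathcal O(\epsilon^2)$ from the slow time, the substitution $x=e^\Xi x'$ turns into $H_0$ the Hamiltonian

$$H_*=H_0\circ e^{-\Xi}+\int_0^1\partial_t\chi\circ e^{-\tau\Xi}\,d\tau.$$

Expanding, and using $\langle w,\Pi J\rangle=0$, gives

$$H_*=H_0+\langle R,\Pi J\rangle+\tfrac12\|\Pi J\|^2+\langle Q,\Lambda v\rangle-\tfrac12\langle v,\Lambda v\rangle.$$

Here $\langle Q,\Lambda v\rangle=\mathcal O(\delta\lambda)$, $\langle v,\Lambda v\rangle=\mathcal O(\delta^2)$, and $H_*-H_0=\mathcal O(\delta)$.

*Comparison of $H$ with $H_*$.* We claim that

$$H-\frac{(\sum J_n)^2}{2N}=H_*+W+\mathcal O(\delta^2),\tag{12}$$

where both $W$ and $W/d$ are $\mathcal O(\delta)$.

The expansion of $r^{\rm app}$ gives

$$B=2\rho+B_2+\epsilon^{3/2}(\text{odd harmonics})+O(\epsilon^2),\qquad B_2=4\rho^2-|Z|^2.$$

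An odd harmonic has one leg with $\omega\lesssim\lambda(1+|\eta|)$, so the last two terms contribute $\mathcal O(\delta^2)$. Put $\zeta=R_e+2iQ_e$, so that $\zeta=2\psi_e+\mathcal O(\lambda^2)x$.

With $R^\perp=(1-\Pi)R$, the terms of $H-H_*$ that are linear in $Z$ are

$$\langle R,\rho R\rangle-\langle R,\Pi J\rangle-\langle Q,\Lambda v\rangle=\langle\Pi R,\mathrm{Re}(Z\zeta)\rangle+\langle R^\perp,\rho R^\perp\rangle-\langle Q,\Lambda v\rangle.$$

The part $\langle\Pi R,2\,\mathrm{Re}(Z\psi_e)\rangle$ is $\mathcal O(\delta)$ and has $|d|\ge2$. We put it in $W$. The rest is $\mathcal O(\delta\lambda)$ with $j=\pm1$, because $\kappa\gtrsim1$ on the entries of $\langle R^\perp,\rho R^\perp\rangle$. Its separated entries go into $W$ by Eq. (10), and its other entries are $\mathcal O(\epsilon^2)$.

Next consider the terms quadratic in $Z$. The entries of $\langle R,B_2R\rangle$ with a leg in the acoustic half are $\mathcal O(\delta^2)$. With $J^e=\rho R_e+2\nu Q_e$ we have $\Pi J=\Pi J^e$, and therefore

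$$\tfrac12\langle R,B_2R\rangle-\tfrac12\|\Pi J\|^2=\tfrac12\sum_n\big[B_2R_e^2-(J^e)^2\big]+\tfrac12\|(1-\Pi)J^e\|^2+\mathcal O(\delta^2).$$

The zero mode of the second term is $(\sum J_n)^2/2N$. Its other entries have size $\epsilon$ and $\kappa\gtrsim1$, so they are $\mathcal O(\delta^2)$. For the first term, the tuning $\beta=4/3+O(\epsilon)$ enters through the identity

$$B_2R_e^2-(J^e)^2=\tfrac12|Z|^2\,\mathrm{Re}\,\zeta^2+|\zeta|^2\,\mathrm{Re}\,Z^2+\tfrac12\mathrm{Re}(Z^2\zeta^2).$$

No resonant term survives. Replacing $\zeta$ by $2\psi_e$ costs $\mathcal O(\delta^2)$, and then every entry has $|d|\ge2$ and size $\epsilon\le\delta$. These entries go into $W$. This proves Eq. (12).

*Proof of the Lemma.* We make three symplectic changes of variables, each $\mathcal O(1)$ with $\mathcal O(1)$ inverse.

1. Remove $W$ by Eq. (11) with $\varphi=\varphi'=\delta$. This leaves $H_*+\mathcal O(\delta^2)$.
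2. Apply the shear. This leaves $H_0+\mathcal O(\epsilon\lambda)$.
3. Remove the separated entries with $s\ne s'$. By Eq. (10), we may take $\varphi=\epsilon\lambda$ and $\varphi'=\epsilon/\lambda$, so the remainder is $\mathcal O(\epsilon^2)$. The other entries with $s\neq s'$ are already $\mathcal O(\epsilon^2)$.

The generator is now $\mathsf A_0+\mathsf S+\mathcal O(\epsilon^2)$, where $\mathsf S=\mathcal O(\epsilon\lambda)$ is skew-Hermitian. Since $|\lambda(k)-\lambda(k')|\le\epsilon|\eta|$, we have $\lambda\mathsf S\lambda^{-1}-\mathsf S=\mathcal O(\epsilon^2)$. Hence $\frac d{dt}\|x'\|_1\le C\epsilon^2\|x'\|_1$, and the Lemma follows. ∎

### Error estimate

Let $e(t)=\sup_{t'\le t}\|x(t')\|_1$. Equation (9) gives $e(0)\lesssim\epsilon^2$. We work on the maximal interval within $[0,T_0/\epsilon^2]$ on which $e\le\epsilon^{3/2}$.

The weight $\lambda$ is subadditive, and $\sum_k(\epsilon/\lambda)^2\lesssim1$. The Cauchy–Schwarz and Young inequalities therefore give

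$$\|R\|_\infty\lesssim\epsilon^{1/2}\|R\|_1,\qquad\|RR'\|_1\lesssim\epsilon^{1/2}\|R\|_1\|R'\|_1.$$

Since $\|R\|_1\lesssim\|x\|_1$, the nonlinear terms in the error equation have norm $\lesssim\epsilon^{1/2}e^2\le\epsilon^2e$. The damping has norm $\lesssim\epsilon^3e$. The term omitted in the Lemma adds the forcing $N^{-1}(\sum J_n)(2\nu,-\rho)$, whose norm is $\lesssim\epsilon|\sum J_n|$.

We control $\sum J_n$ by the energy $\mathcal H=\frac12\|\Omega q\|^2+\sum_n\int_0^{r_n}F$. Let $\mathcal D$ be the difference between its values on the exact and approximate solutions. Then

$$\mathcal D=\langle F(r^{\rm app}),R\rangle+\langle\dot r^{\rm app},Q\rangle+O(e^2+\epsilon^{10}).$$

The function $F(r^{\rm app})-\rho$ consists of even harmonics of size $\epsilon$ and a remainder of size $\epsilon^{3/2}$. The function $\dot r^{\rm app}-2\nu$ consists of odd harmonics of size $\epsilon^{3/2}$ and even harmonics of size $\epsilon^3$. Thus $\Omega^{1/2}(F(r^{\rm app})-\rho)$ and $\Omega^{-1/2}(\dot r^{\rm app}-2\nu)$ have norm $O(\epsilon)$, and

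$$\mathcal D=\sum J_n+O(\epsilon e+\epsilon^{10}).$$

By Eq. (9), the initial error lies at small wavenumbers, so $\sum J_n(0)=O(\epsilon^{10})$ and $\mathcal D(0)=O(\epsilon^3)$. From $\dot{\mathcal H}=-\gamma\|\dot r\|^2$ and $\|\dot r^{\rm app}\|\lesssim1$ we obtain $|\dot{\mathcal D}|\lesssim\epsilon^3e+\epsilon^{10}$. Consequently

$$\Big|\sum J_n\Big|\lesssim\epsilon^3+\epsilon e.$$

The Lemma and Duhamel's formula now give

$$e(t)\le C\epsilon^2+C\int_0^t\big(\epsilon^2e+\epsilon^4\big)\,dt'.$$

By Gronwall's inequality, $e\lesssim\epsilon^2$. For small $\epsilon$ this improves the assumed bound $e\le\epsilon^{3/2}$, so it holds up to $t=T_0/\epsilon^2$. Hence $\|r-r^{\rm app}\|_\infty\lesssim\epsilon^{5/2}$. Keeping the leading terms of $r^{\rm app}$, with $\vartheta=2\int_0^T\mu_0$, proves Theorem 1. ∎
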